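\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\zee}{{\mathbb Z}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\fix}{{\rm Fix}}
\newcommand{\dcfa}{{\rm DCF}_m{\rm A}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\h}{{\mathfrak h}}

\begin{document}
\title{Zariski dense subgroups of semi-simple groups over fields with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
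\maketitle

\begin{abstract}
Over a field of any characteristic, equipped with any family of operators, we
describe the closure of a Zariski dense subgroup of a semi-simple group in
terms of its ring of traces. A few types must be excluded in characteristics
$2$ and $3$. For existentially closed partial differential fields with an
automorphism, we deduce the exact list, up to conjugacy, of the Zariski dense
definable subgroups of a simple algebraic group. We also determine the
definable simple groups and fields, and the obstruction to the existence of a
connected component.
\end{abstract}

\section{Introduction}

Derivations and endomorphisms of a field allow one to cut out subgroups of an
algebraic group which are proper and yet Zariski dense. Such subgroups occur as
Galois groups of linear equations with parameters, and as definable groups in
model theory. When the ambient group is simple, they tend to come from
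subfields. The model for results of this kind is due to P.~J.~Cassidy
(\cite{Ca}, Theorem 19):

\medskip\noindent
{\bf Theorem}. {\em Over a differentially closed field $\calu$ of
characteristic $0$, every Zariski dense Kolchin closed subgroup of a split
simple group $H$ is conjugate to $H(L)$, for a field of constants $L$.}

\medskip\noindent
The case of one automorphism was treated by Z.~Chatzidakis, E.~Hrushovski and
Y.~Peterzil (\cite{CHP}, Proposition 7.10), and that of difference algebraic
group schemes by L.~Di~Vizio, C.~Hardouin and M.~Wibmer (\cite{DHW},
Appendix A). The work closest to ours is that of R.~Bustamante Medina,
Z.~Chatzidakis and S.~Montenegro. It concerns the theory $\dcfa$ of
existentially closed fields of characteristic $0$ with $m$ derivations and an
automorphism $\si$, all commuting (\cite{BCM}, Theorem 4.1):

\medskip\noindent
{\bf Theorem}. {\em Let $\calu\models\dcfa$ and let $H$ be a split simple
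group. After passing to a subgroup of finite index and conjugating, a Zariski
dense definable subgroup of $H(\calu)$ either equals $H(L)$, or is Kolchin dense
in $H(L)$ and contained in $H(L\cap\fix(\si^\ell))$, for some field of constants
$L$ and $\ell\geq1$.}

\medskip\noindent
They also give equations $\si^n(g)=\varphi(g)$, with $\varphi$ some algebraic
automorphism, when $H$ is centreless or simply connected, and they treat
centreless semi-simple groups. Finally, they show that definably
quasi-semi-simple groups have a smallest definable subgroup of finite index.

We first show that the description by subfields does not depend on the choice of
operators, on their number, on commutation, on existential closedness or on the
characteristic. An {\em operator} on a field $K$ is a ring homomorphism from $K$
to a finite-dimensional algebra, and a family of operators defines a topology
(Definition \ref{op}). A simple group is {\em exceptional} if it has type $A_1$,
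$B_n$, $C_n$ or $F_4$ in characteristic $2$, or $G_2$ in characteristic $3$. We
write $\rho:\tilde H\to H$ for the universal covering and $\pi:H\to H^\ad$ for
the adjoint quotient. The function $t$ below is, up to a constant, the trace of
the adjoint representation on each simple factor.

\medskip\noindent
{\bf Theorem \ref{main}}. {\em Let $K$ be a field with operators, and $H$ a
semi-simple $K$-group such that $H^\ad$ is a product of $r$ absolutely simple
non-exceptional groups. Let $\Gamma\leq H(K)$ be Zariski dense, and $k$ the
smallest closed subring of $K^r$ containing $t(\Gamma)$. Then $H^\ad$ has a
$k$-form $H_0$ such that the closure of $\Gamma$ satisfies
$$\rho(\tilde H_0(k))\leq\overline\Gamma\leq\pi\inv(H_0(k)).$$
If $H$ is adjoint and the characteristic is $0$, then
$\overline\Gamma=H_0(k)$.}

\medskip\noindent
The statement is false for each exceptional type (Remark \ref{sharp}), and we do
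not classify the closed subgroups in those cases.

Our remaining results concern $\dcfa$. Let $L$ be a field of constants,
$n\geq0$ an integer with $\si^n(L)=L$, and $\tau$ a diagram automorphism
(trivial if $n=0$). With $F=\tau\inv\si^n$ and $Z$ the centre of $\tilde H$, the
{\em datum} $d=(L,n,\tau)$ gives two groups
$$S_d=\rho\{g\in\tilde H(L)\mid F(g)=g\},\qquad
N_d=\rho\{g\in\tilde H(L)\mid g\inv F(g)\in Z\}.$$

\noindent
{\bf Theorem \ref{simple}}. {\em Let $\calu\models\dcfa$ and let $H$ be a split
simple group, with arbitrary centre. Every Zariski dense definable subgroup of
$H(\calu)$ is conjugate to exactly one group $G$ with $S_d\leq G\leq N_d$, for
exactly one datum $d$, and all these groups occur. Moreover $S_d$ is the
smallest subgroup of finite index of $G$, and $N_d$ is its normaliser. The
quotient $N_d/S_d$ is trivial if $n=0$, and is isomorphic to $Z/(F-1)\ker\rho$
otherwise.}

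\medskip\noindent
Thus no subgroup of finite index is lost, and the invariants are complete.
Theorem \ref{semi} covers all semi-simple groups. We then turn to arbitrary
definable groups. Their subgroups of finite index are all definable, and only a
semi-abelian quotient can prevent the existence of a smallest one (Theorem
\ref{all}). For linear groups the answer depends on the action of $\si$ on the
roots of unity (Theorem \ref{linear}). Corollary \ref{fields} lists the
definable simple groups and fields.

Several ideas come from elsewhere. The form over the trace field is
E.~B.~Vinberg's \cite{Vi}. Theorem \ref{main} is an analogue of the strong
approximation theorems of B.~Weisfeiler \cite{We} and R.~Pink \cite{Pi}. The
method of Proposition \ref{core} (traces at the first infinitesimal level,
commutators afterwards) is familiar for subgroups over complete local rings with
finite residue field; see \cite{Pi}, \cite{Ma}, \cite{AB}. Prolongations and
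Goursat's lemma are used as in \cite{CHP} and \cite{BCM}.

\medskip
Section 2 collects background material, and Section 3 proves Theorem
\ref{main}. The classification in $\dcfa$ occupies Section 4. Section 5 deals
with subgroups of finite index, simple groups and fields.

\section{Preliminaries}

\noindent{\bf Notation and conventions:} $K$ is a field, $\Omega\supseteq K$ is
algebraically closed, and $p$ is the characteristic exponent. Semi-simple groups
are connected, and simple algebraic groups may have a finite centre. If $B$ is a
finite-dimensional commutative $\Omega$-algebra and $H$ an affine group over
$B$, we view $H(B)$ as an algebraic group over $\Omega$. Recall that
constructible subgroups are Zariski closed.

\subsection{Fields with operators}

\begin{defn}\label{op}
An {\em operator} on $K$ is a unital ring homomorphism $e:K\to B$, where $B$ is
a non-zero finite-dimensional commutative $\Omega$-algebra. Fix a non-empty set
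$E$ of operators, and close it under finite products. The {\em closure} of
$X\subseteq K^n$ is
$$\overline X=\{x\in K^n\mid e(x)\text{ is in the Zariski closure of }e(X)
\text{ for all }e\in E\}.$$
\end{defn}

The closed sets are thus defined by polynomial equations in the coordinates of
the operators. Polynomial maps over $K$ are continuous, so affine $K$-varieties
inherit a topology. Examples of operators are endomorphisms, the maps
$x\mapsto x+\delta(x)\eps\in\Omega[\eps]$ for a derivation $\delta$ (with
$\eps^2=0$), truncated Hasse--Schmidt derivations, and the operators of
\cite{MS}. Operators with values in finite $K$-algebras can be composed, by
tensoring the algebras. Hence the topology given by all words in any family of
derivations and endomorphisms is of this kind.

\begin{lem}\label{prod}
A closed subring $k$ of $K^r$ is a finite product of fields.
\end{lem}

\begin{proof}
Let $x\in k$, and obtain $x^*\in K^r$ by inverting the non-zero coordinates of
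$x$. Let $e\in E$, let $R$ be the Zariski closure of $e(k)$, and put $y=e(x)$.
Each coordinate of $y$ is $0$ or a unit. So multiplication by $y$ is an
injective, hence surjective, endomorphism of the algebraic group $yR$. Thus
$y=y^2z$ for some $z\in R$, and $e(x^*)=yz^2\in R$. Therefore $x^*\in k$. Every
principal ideal of $k$ is then generated by an idempotent, and there are only
finitely many idempotents.
\end{proof}

We write $k=\prod_Ik_I$, where the {\em blocks} $I$ partition $\{1,\dots,r\}$.
For $i\in I$, the $i$-th projection $\iota_i$ embeds $k_I$ in $K$. The next lemma
is a special case of the structure theory of algebraic rings \cite{Gr}.

\begin{lem}\label{algring}
Let $k$ be a finite product of infinite fields, $B$ a finite-dimensional
commutative $\Omega$-algebra, and $R$ the Zariski closure of the image of a
homomorphism $k\to B$. Then $R$ is constructibly isomorphic, as a ring, to a
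finite-dimensional $\Omega$-algebra.
\end{lem}

\begin{proof}
If $p=1$, closed additive subgroups are subspaces, so $R$ is a subalgebra. Let
$p>1$. Each residue map $B\to\Omega$ sends $R$ to an infinite closed subgroup,
hence onto $\Omega$. If $J$ is the nilradical of $R$, the Chinese remainder
theorem gives a constructible isomorphism $R/J\simeq\Omega^n$. For a large power
$q$ of $p$, the endomorphism $x\mapsto x^q$ of $R$ kills $J$, and so induces a
constructible homomorphism $\Omega\to\Omega^n\to R$. This makes $R$ an
$\Omega$-algebra. Any $s$ linearly independent elements give a constructible
injection $\Omega^s\to R$, so $s\leq\dim R$. Choosing a basis finishes the
proof.
\end{proof}

\subsection{Model theory of difference-differential fields}

Let $\calu\models\dcfa$, with derivations $\Delta=\{\delta_1,\dots,\delta_m\}$
and absolute constants $\calc$. Definable means definable with parameters. We
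take $K=\Omega=\calu$, and let $E$ be generated by the operators
$T_N\circ\si^a$ ($N\geq0$, $a\in\zee$), where
$$T_N(x)=\sum_{|\nu|\leq N}\delta^\nu(x)X^\nu/\nu!\ \in\
\calu[X_1,\dots,X_m]/(X_1,\dots,X_m)^{N+1}.$$
This gives the $\si$-$\Delta$-topology. A {\em field of constants} is the common
kernel of a set of commuting $\calu$-linear combinations of the $\delta_i$. It
is algebraically closed and contains $\calc$.

\begin{fact}\label{mt}
\begin{enumerate}
\item The $\si$-$\Delta$-topology is Noetherian (\cite{Co}).
\item Every Kolchin closed subring of $\calu$ is a field of constants (Sit; see
\cite{Ko}, 0.8.13).
\item The theory of $\calu$ is supersimple and eliminates imaginaries.
Independence is algebraic independence of the generated difference-differential
fields (\cite{LS}).
\item A definable group has a definable subgroup of finite index which maps
definably, with finite kernel, into an algebraic group (\cite{BCM}, Lemma 2.18,
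deduced from \cite{BMW}).
\end{enumerate}
\end{fact}

\begin{lem}[\cite{BCM}, Remarks 2.17(c)]\label{fin}
A definable subgroup $G$ of a linear algebraic group has finite index in
$\overline G$. Definable subgroups of $(\calu^n,+)$ are closed and divisible.
\end{lem}

\begin{proof}
We may assume that $\calu$ is saturated and $\overline G$ irreducible. Let $G$
be defined over a small model $\calu_0$. If the index is infinite, the formula
$x\in hG$ divides over $\calu_0$ for some $h\in\overline G$. By density and
compactness, some $g\in G$ lies in no proper closed subset of $\overline G$
defined over ${\rm acl}(\calu_0h)$. The same holds for $hg$, which is therefore
independent from $h$ over $\calu_0$. This is a contradiction. For the last
assertion, the closure of a subgroup of $\calu^n$ is a $\rat$-vector space, so
it has no proper subgroup of finite index.
\end{proof}

\subsection{Some facts on simple algebraic groups}

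Let $H$ be adjoint and absolutely simple. Let $\h$ and $\tilde\h$ be the Lie
algebras of $H$ and $\tilde H$, and $\bar\h$ the image of $\tilde\h\to\h$. This
map is bijective on root spaces. We let $t(g)$ be the trace of $g$ on $\bar\h$.
On a maximal torus, $t$ is the sum of the roots plus an integer depending only
on the type and on $p$. In particular $t$ is not constant. On a product of $r$
such groups, $t$ denotes the $r$-tuple of traces, and $t(g)$ means $t(\pi(g))$
for groups which are not adjoint.

The following is known (see \cite{Pi}, \S1), and we include the short proof.

\begin{lem}\label{lie}
Let $H$ be a non-exceptional adjoint simple group over $\Omega$.
\begin{enumerate}
\item Each root vector generates $\tilde\h$ as an $\tilde H$-module, and
$[\tilde\h,\tilde\h]=\tilde\h$.
\item Every non-zero $H$-submodule of $\h$ contains $\bar\h$.
\item $\bar\h$ is irreducible, and $H\to{\rm GL}(\bar\h)$ is a closed immersion.
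\end{enumerate}
\end{lem}

\begin{proof}
A submodule is an ideal, is a sum of weight spaces, and is stable under the Weyl
group. If it contains a root vector, it contains all those of the same length.
Suppose there are two lengths, with squared ratio $c\neq p$. Take adjacent simple
roots $\alpha$ (short) and $\beta$ (long). The relations
$$[e_\alpha,e_\beta]=\pm e_{\alpha+\beta},\qquad
[e_\alpha,e_{\beta+(c-1)\alpha}]=\pm c\,e_{\beta+c\alpha}$$
lead from long roots to short ones and back. So the submodule contains all root
vectors, and these generate the Lie algebra $\tilde\h$. The submodule
$[\tilde\h,\tilde\h]$ contains a root vector: use two adjacent simple roots, or
$p\neq2$ in rank $1$. This proves (1).

Since $H$ is adjoint, a non-zero element of a Cartan subalgebra of $\h$ does not
commute with all root vectors. So every non-zero submodule of $\h$ contains a
root vector, which gives (2) and the irreducibility of $\bar\h$. The kernel of
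$H\to{\rm GL}(\bar\h)$ has no non-trivial point, as $H(\Omega)$ is simple. Its
Lie algebra is a submodule centralising the non-abelian algebra $\bar\h$, so is
$0$ by (2).
\end{proof}

If $H$ is semi-simple, the commutator map of $\tilde H$ factors through a
morphism $H^\ad\times H^\ad\to\tilde H$, the {\em lifted commutator}. For
$g,h\in H$, the commutator $[g,h]$ is the image under $\rho$ of the lifted
commutator of $\pi(g)$ and $\pi(h)$.

\begin{fact}\label{st}
Let $k$ be a field of characteristic $0$, and $\tilde H$ a simply connected
absolutely simple $k$-group.
\begin{enumerate}
\item If ${\rm Gal}(k^{alg}/k)\simeq\hat\zee$, then $\tilde H$ is quasi-split
and $H^1(k,\tilde H)$ is trivial (Steinberg; see \cite{Se}, III.2).
\item If $\tilde H$ is quasi-split, then $\tilde H(k)$ is generated by unipotent
elements (\cite{St}, Lemma 64), and its proper normal subgroups are central
(\cite{Ti}).
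\end{enumerate}
\end{fact}

\section{The density result}

We begin with a statement about algebraic groups, in which no operator appears.

\begin{prop}\label{core}
Let $A=\prod_\lambda A_\lambda$ be a finite-dimensional commutative
$\Omega$-algebra, with each $A_\lambda$ local. Let the $H_\lambda$ be
non-exceptional adjoint simple groups over $\Omega$, and let $M$ be a Zariski
closed subgroup of $\prod H_\lambda(A_\lambda)$. Assume that
\begin{itemize}
\item[(a)] $M$ maps onto each $H_\lambda(\Omega)$;
\item[(b)] no proper Zariski closed subring of $A$ contains $t(M)$.
\end{itemize}
Then the lifted commutators of elements of $M$ generate
$\prod\tilde H_\lambda(A_\lambda)$.
\end{prop}

\begin{proof}
Let $\tilde M$ be the group they generate, and $J$ the nilradical of $A$. We
call reduction modulo $J$ the {\em residue}.

\medskip\noindent
{\bf Claim 1}. $M$ maps onto $\prod H_\lambda(\Omega)$, and $\tilde M$ maps onto
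$\tilde S=\prod\tilde H_\lambda(\Omega)$.

\smallskip
The $H_\lambda(\Omega)$ are non-abelian simple groups. If the first assertion
fails, then by (a) and Goursat's lemma the image of $M$ in some
$H_\lambda(\Omega)\times H_\mu(\Omega)$, $\lambda\neq\mu$, is the graph of an
isomorphism. This graph is a simple algebraic group, and its two projections are
isogenies. As the types are not exceptional, the isogeny theorem shows that each
projection multiplies all roots by the same power of $p$. Hence there are powers
$q,q'$ of $p$ such that the residues of the traces satisfy
$t_\lambda^q=t_\mu^{q'}$, first on a maximal torus of the graph, and then
everywhere by conjugation and density. This equation defines a proper closed
subring of $A$, contradicting (b). The second assertion follows because
$\tilde S$ is perfect.

\medskip
Write $J/J^2=\bigoplus V_\lambda$. The classes modulo $J^2$ of the elements of
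$\tilde M$ with trivial residue form an additive subgroup $W$ of
$\bigoplus\tilde\h_\lambda\otimes V_\lambda$. By Claim 1, $W$ is stable under
$\tilde S$. Fix a maximal torus $T$ of $\tilde S$, with set of roots $\Phi$.

\medskip\noindent
{\bf Claim 2}. There are subspaces $W_\lambda\subseteq V_\lambda$ such that $W$
contains $\bigoplus\tilde\h_\lambda\otimes W_\lambda$, and all root components
of elements of $W$ lie in $\bigoplus\tilde\h_\lambda\otimes W_\lambda$.

\smallskip
The points $(\alpha(s)-1)_{\alpha\in\Phi}$, $s\in T$, form an irreducible
constructible set containing $0$, so they generate a closed subgroup of
$\Omega^\Phi$. If it were proper, it would be killed by a non-zero additive
polynomial $\sum c_{\alpha,q}x_\alpha^q$, with $q$ ranging over powers of $p$.
But the characters $q\alpha$ are non-trivial and pairwise distinct, so this
contradicts the linear independence of characters. Hence the additive group
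generated by the maps $\Ad(s)-1$ contains all scalar multiples of the projection
on each root space, and these preserve $W$.

For a root $\alpha$ of $H_\lambda$, the set
$W_\alpha=\{v\in V_\lambda\mid e_\alpha\otimes v\in W\}$ is therefore a subspace.
By Lemma \ref{lie}(1), $W\supseteq\tilde\h_\lambda\otimes W_\alpha$. So
$W_\alpha$ depends only on $\lambda$, and the claim follows.

\medskip\noindent
{\bf Claim 3}. $W_\lambda=V_\lambda$ for all $\lambda$.

\smallskip
Otherwise, a non-zero linear form on $V_\lambda$ vanishing on $W_\lambda$ gives a
surjection of algebras $\psi:A\to A_\lambda\to\Omega[\eps]$. Let $M'$ be the
image of $M$ in $H_\lambda(\Omega[\eps])$, and suppose that $1+\eps X\in M'$ is
the image of $u\in M$, with $X\in\h_\lambda$. Given $g\in H_\lambda(\Omega)$,
Claim 1 provides $u_g\in M$ with residue $g$ at $\lambda$ and $1$ elsewhere. The
lifted commutator of $u_g$ and $u$ has trivial residue, so its class is in $W$.
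Its image in $H_\lambda(\Omega[\eps])$ is $1+\eps(\Ad(g)X-X)$. By Claim 2 and the
choice of $\psi$, the vector $\Ad(g)X-X$ has no root components. Taking $g$ in
the maximal torus, we see that $X$ has none either. So the submodule generated
by $X$ lies in the Cartan subalgebra, and $X=0$ by Lemma \ref{lie}(2).

Thus $M'\to H_\lambda(\Omega)$ is a bijective morphism of algebraic groups. The
elements of finite order prime to $p$ are dense in $H_\lambda(\Omega)$, hence in
$M'$. Such an element acts diagonalisably on
$\bar\h_\lambda\otimes\Omega[\eps]$, with eigenvalues in $\Omega$, so its trace is
in $\Omega$. By density $t(M')\subseteq\Omega$. Then $t(M)$ lies in the proper
subalgebra $\psi\inv(\Omega)$, contradicting (b).

\medskip
We now show by induction on $n\geq1$ that the elements of $\tilde M$ congruent
to $1$ modulo $J^n$ fill the $n$-th quotient
$\bigoplus\tilde\h_\lambda\otimes(J^nA_\lambda/J^{n+1}A_\lambda)$ of the
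congruence filtration. The case $n=1$ is given by Claims 2 and 3. The commutator
of elements with classes $X\otimes a$ at level $n$ and $Y\otimes b$ at level $1$
has class $[X,Y]\otimes ab$ at level $n+1$. As $\tilde\h_\lambda$ is perfect, this
gives the inductive step. Since $J$ is nilpotent, Claim 1 finishes the proof.
\end{proof}

Let $H^\ad=H_1\times\dots\times H_r$, with the $H_i$ absolutely simple over $K$,
and let $k=\prod k_I$ be a subring of $K^r$ which is a product of fields. A
{\em $k$-form} $H_0$ of $H^\ad$ consists of a $k_I$-group $H_I$ for each block,
together with isomorphisms $H_I\times_{k_I,\iota_i}K\simeq H_i$ for $i\in I$. It
is a group scheme over $k$ with $H_0(K^r)=H^\ad(K)$. In particular
$H_0(k)=\prod H_I(k_I)$ is a subgroup of $H^\ad(K)$. The proof of the next lemma
follows \cite{Vi} and \cite{Pi}.

\begin{lem}\label{form}
Assume that the $H_i$ are not exceptional, that $\Gamma\leq H^\ad(K)$ is Zariski
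dense, and that $t(\Gamma)\subseteq k$. Then there is a $k$-form $H_0$ with
$\Gamma\leq H_0(k)$, and $\Gamma$ has Zariski dense image in each $H_I$.
\end{lem}

\begin{proof}
Fix a block $I$, let $t_I$ be the $k_I$-component of $t$, and choose $j\in I$
with $\dim\bar\h_j$ maximal. By Lemma \ref{lie} and Burnside's theorem, some
$\gamma_1,\dots,\gamma_N\in\Gamma$ give a basis of $\End(\bar\h_j)$. The matrix
$(t_I(\gamma_a\gamma_b))$ over $k_I$ is then invertible. So the $\gamma_a$ are
linearly independent in $\End(\bar\h_i)$ for each $i\in I$, and form a basis of
it. The coordinates of $\gamma\in\Gamma$ in this basis solve the linear system
with this matrix and right-hand side $(t_I(\gamma\gamma_b))_b$. They are thus
the images under $\iota_i$ of elements of $k_I$ not depending on $i$.

We obtain an associative $k_I$-algebra $\mathcal A$, a homomorphism
$\Gamma\to\mathcal A^\times$, and compatible isomorphisms
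$\mathcal A\otimes_{\iota_i}K\simeq\End(\bar\h_i)$. Let $H_I$ be the Zariski
closure of the image of $\Gamma$ in the $k_I$-group ${\rm GL}_1(\mathcal A)$. The
Zariski closure of a set of rational points commutes with field extension, so
$H_I\times_{\iota_i}K\simeq H_i$ by Lemma \ref{lie}(3).
\end{proof}

\begin{thm}\label{main}
Let $K$ be a field with operators, and $H$ a semi-simple $K$-group such that
$H^\ad$ is a product of $r$ absolutely simple non-exceptional groups. Let
$\Gamma\leq H(K)$ be Zariski dense, and $k$ the smallest closed subring of $K^r$
containing $t(\Gamma)$. Then $k$ is a product of infinite fields, and $H^\ad$ has
a $k$-form $H_0$ such that
$$\rho(\tilde H_0(k))\leq\overline\Gamma\leq\pi\inv(H_0(k)).$$
If $H$ is adjoint and the characteristic is $0$, then $\overline\Gamma=H_0(k)$.
\end{thm}

\begin{proof}
The ring $k$ is the closure of the ring generated by $t(\Gamma)$. It is a
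product of fields by Lemma \ref{prod}, and these are infinite since $t$ is not
constant on any factor. Let $H_0$ be given by Lemma \ref{form} for $\pi(\Gamma)$.
A closed embedding of $H_0$ in affine $N$-space over $k$ identifies $H_0(k)$
with $H^\ad(K)\cap k^N$. So $H_0(k)$ is closed, which gives the second
inclusion.

Let $e:K\to B$ be in $E$, and let $R\subseteq B^r$ be the Zariski closure of
$e(k)$. By the definition of $k$, no proper closed subring of $R$ contains
$e(t(\Gamma))$. Let $M$ be the Zariski closure of $e(\pi(\Gamma))$ in $H^\ad(B)$.
It is contained in the closed subgroup $H_0(R)$.

By Lemma \ref{algring} we may identify $R$ with a finite-dimensional algebra
$A=\prod A_\lambda$. This identification is constructible, so it preserves closed
subrings and closed subgroups. Each map $k\to A_\lambda$ factors through some
$k_I$. By Hensel's lemma, it extends to a finite separable extension of $k_I$
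which splits $H_I$. Hence $H_0(A)\simeq\prod H_\lambda(A_\lambda)$, with the
$H_\lambda$ as in Proposition \ref{core}. Condition (a) holds because
$\pi(\Gamma)$ is Zariski dense in $H_I$, and we have just checked (b). So the
lifted commutators of elements of $M$ generate $\tilde H_0(R)$.

The Zariski closure of $e(\Gamma)$ in $H(B)$ maps onto $M$. Taking commutators,
we see that it contains $\rho(\tilde H_0(R))$, and so contains
$e(\rho(\tilde H_0(k)))$. As $e$ was arbitrary, the first inclusion follows.

In characteristic $0$ the covering $\tilde H_0\to H_0$ is \'etale, so
$\tilde H_0(A)\to H_0(A)$ is onto. Then $M=H_0(R)\supseteq e(H_0(k))$ for every
$e$, which proves the last assertion.
\end{proof}

\begin{cor}
Let $K$ be a field of characteristic $0$ with operators, and $H$ an adjoint
absolutely simple $K$-group. The Zariski dense closed subgroups of $H(K)$ are
exactly the groups $H_0(k)$, where $k$ is a closed subfield and $H_0$ is a
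$k$-form of $H$.
\end{cor}

\begin{proof}
We saw that $H_0(k)$ is closed. It is Zariski dense by \cite{Bo}, 18.3.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{main} fails for every exceptional type. Take $K={\mathbb F}_p(s)$,
the operator $e(x)=x+(dx/ds)\eps$, and $H$ split and adjoint.

If $H$ has type $A_1$, let $\Gamma$ be the image of $\SL_2(K)$. Here $t$ is the
square of the usual trace, so $e(k)\subseteq\Omega$. An inclusion
$\Gamma\leq H_0(k)$ would put $e(\Gamma)$ inside a group of dimension $3$. But
the Zariski closure of $e(\Gamma)$ contains the $\Omega[\eps]$-points of two
opposite root groups, and so has dimension at least $4$.

In the other cases, let $\phi:H'\to H$ be the special isogeny of split adjoint
groups, and $\Gamma=\phi(H'(K))$. For a cocharacter $\nu$ of $H'$,
$$t(\phi(\nu(s)))={\rm const}+\sum_{\alpha\text{ long}}s^{\langle\alpha,\nu\rangle}
+\sum_{\alpha\text{ short}}s^{p\langle\alpha,\nu\rangle},$$
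where $\alpha$ ranges over the roots of $H'$. Choose $\nu$ so that the
$\langle\alpha,\nu\rangle$ are distinct, and one of them, with $\alpha$ long, is
prime to $p$. Then this trace has non-zero derivative. The Zariski closure of
$e(k)$ contains $\Omega$ (take $p$-th powers), so equals $\Omega[\eps]$, and
$k=K$. The theorem would give $x_\beta(s)\in\overline\Gamma$ for a long root
$\beta$ of $H$, whence $x_\beta(s+\eps)\in\phi(H'(\Omega[\eps]))$. This is
impossible: $\phi$ is bijective on $\Omega$-points, and the image of $d\phi$
contains no long root vector.
\end{remark}

\section{Definable subgroups of semi-simple groups}

From now on, $\calu$ is a model of $\dcfa$, and closed means
$\si$-$\Delta$-closed. In view of Theorem \ref{main}, the first task is to find
the closed subrings of $\calu^r$. If $L$ is a field of constants, $n\geq0$ and
$\si^n(L)=L$, we put $k(L,n)=L\cap\fix(\si^n)$. Thus $k(L,0)=L$.

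\begin{lem}\label{rings}
\begin{enumerate}
\item If $k$ is a closed subring of $\calu^r$, then each of its factors has the
form $k_I=\{(\si^{a_i}x)_{i\in I}\mid x\in k(L,n)\}$ for some $L$, $n$ and
integers $a_i$, one of which is $0$. In particular, the closed subfields of
$\calu$ are the fields $k(L,n)$.
\item The Kolchin closure of $k(L,n)$ is $L$, and $\si^a$ is the identity on
$k(L,n)$ if and only if $a\in n\zee$. If $n\geq1$, the absolute Galois group of
$k(L,n)$ is $\hat\zee$, generated by $\si^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $L_i$ be the Kolchin closure of $\iota_i(k)$. It is a field of constants
by Fact \ref{mt}(2). Write $(i,a)\sim(j,b)$ if $\si^a\iota_i=\si^b\iota_j$ on
$k$. Let $e=(T_N\si^a)_{|a|\leq N}$. The Zariski closure $R$ of $e(k)$ is its
$\calu$-span, a subalgebra of a product of local algebras indexed by the pairs
$(i,a)$. By the independence of characters, the reduction of $R$ modulo
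nilpotents consists of all tuples constant on the $\sim$-classes. Idempotents
lift, so $R$ is the product of its projections to the classes. The projection to
the class of $(i,a)$ is a diagonal copy of the span of $T_N\si^a\iota_i(k)$, and
this span contains $T_N\si^a(L_i)$. As $k$ is closed, we conclude that
$$k=\{x\in\textstyle\prod L_i\mid \si^ax_i=\si^bx_j\text{ whenever }
(i,a)\sim(j,b)\}.$$
So $i$ and $j$ are in the same block exactly when $(i,0)\sim(j,a)$ for some $a$.
Fix $j$ in a block $I$, and write $\iota_i=\si^{a_i}\iota_j$ for $i\in I$, with
$a_j=0$. Then $L_i=\si^{a_i}(L_j)$. Take $L=L_j$, and let $n\geq0$ generate the
group $\{a\mid(j,a)\sim(j,0)\}$. Then $\si^n(L)=L$, and $k_I$ is as stated.

(2) Let $n\geq1$. The set $L$ is Kolchin irreducible, being a divisible group.
Over $\calu$, adjoin independent Kolchin generic points $y_a$ of $\si^a(L)$, for
$a\in\zee/n\zee$. Since $\si^n(L)=L$, we can extend $\si$ by
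$y_a\mapsto y_{a+1}$. By existential closedness, every non-empty Kolchin open
subset of $L$ contains a point whose $\si$-orbit has size exactly $n$. This
proves the first two assertions for $n\geq1$. It also shows that $\calc$ has
orbits of every finite size, which settles the case $n=0$.

For $n\geq1$, the algebraic closure of $k(L,n)$ lies in $L$, and $\si^n$ acts on
it with fixed field $k(L,n)$. So $\si^n$ generates the Galois group. An element
of $\calc$ with orbit of size $nc$ has degree $c$ over $k(L,n)$, so there are
extensions of all degrees.
\end{proof}

Let $\tilde H$ be simple, simply connected and split over $\rat$, with centre
$Z$. Fix a pinning over $\rat$, and let $D$ be the group of diagram
automorphisms. It acts on $\tilde H$ and $H^\ad$ and commutes with $\si$.

\begin{defn}
A {\em datum} for $\tilde H$ is a triple $d=(L,n,\tau)$, where $L$ is a field of
constants, $n\geq0$, $\si^n(L)=L$, $\tau\in D$, and $\tau=1$ if $n=0$. We put
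$F=\tau\inv\si^n$ and
$$\tilde S_d=\{g\in\tilde H(L)\mid F(g)=g\},\qquad
\tilde N_d=\{g\in\tilde H(L)\mid g\inv F(g)\in Z\}.$$
\end{defn}

\begin{lem}\label{datum}
Let $d=(L,n,\tau)$ be a datum, and $k=k(L,n)$.
\begin{enumerate}
\item $\tilde S_d$ is the group of $k$-points of a quasi-split form of
$\tilde H$, and $\tilde N_d$ is the preimage of the $k$-points of its adjoint
group. Up to isomorphism, every $k$-form arises from some $\tau$.
\item $\tilde S_d$ is Zariski dense, is generated by unipotent elements, and has
no proper subgroup of finite index. It is simple modulo its centre.
\item If $n\geq1$, the map $g\mapsto g\inv F(g)$ induces an isomorphism
$\tilde N_d/\tilde S_d\simeq Z$. If $n=0$, then $\tilde N_d=\tilde S_d$.
\item The field generated by $t(\tilde S_d)$ is $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear if $n=0$, since $L$ is algebraically closed. Let $n\geq1$. By
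Lemma \ref{rings}(2) and Fact \ref{st}(1), all $k$-forms are quasi-split. So they
are obtained by letting the generator of the Galois group act as $\tau\inv\si^n$
for some $\tau\in D$. A point of $\tilde H(L)$ or $H^\ad(L)$ fixed by $F$ is fixed
by a positive power of $\si^n$, and so has coordinates in $k^{alg}$. This gives
(1), and (2) follows from Fact \ref{st}(2) and \cite{Bo}, 18.3.

(3) The map is a homomorphism since its values are central, and its kernel is
$\tilde S_d$. For $n\geq1$, any $z\in Z$ is the value at the generator of a
continuous cocycle $\hat\zee\to Z$. By Fact \ref{st}(1), $z=g\inv F(g)$ for some
$g\in\tilde H(k^{alg})$.

(4) The traces lie in $k$ by (1). By the Jacobson--Morozov theorem, there is a
non-trivial $k$-homomorphism from $\SL_2$ to the form. Its composite with $t$ is
a non-constant polynomial, with integer coefficients, in the usual trace. The
usual trace maps $\SL_2(k)$ onto $k$. So $t(\tilde S_d)\supseteq f(k)$ for a
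non-constant $f\in\zee[X]$. Iterating the difference $f(x+1)-f(x)$ until the
degree is $1$ shows that $f(k)$ generates $k$.
\end{proof}

\begin{thm}\label{semi}
Let $H$ be a semi-simple group over $\calu$, with
$\tilde H=\tilde H_1\times\dots\times\tilde H_r$, and let $G\leq H(\calu)$ be
definable and Zariski dense. Then $G$ has a smallest subgroup of finite index
$G^0$. It is definable, and $G/G^0$ is abelian of order dividing
$|Z(\tilde H)|$. Moreover
$$G^0=\rho\Big(\prod_I\big\{(\varphi_i(\si^{a_i}g))_{i\in I}\mid
g\in\tilde S_{d_I}\big\}\Big),$$
where the sets $I$ partition $\{1,\dots,r\}$, $d_I=(L_I,n_I,\tau_I)$ is a datum
for a split group $\tilde H_I$, the $\varphi_i:\tilde H_I\to\tilde H_i$ are
algebraic isomorphisms, and the integers $a_i$, $i\in I$, are pairwise
incongruent modulo $n_I$. Conversely, every group of this form is definable and
Zariski dense.
\end{thm}

\begin{proof}
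Apply Theorem \ref{main} to $G$, and Lemma \ref{rings}(1) to the resulting ring
$k$. By Lemma \ref{datum}(1), the form attached to a block $I$ comes from a datum
$d_I$. Since $\tilde H_I$ is defined over $\rat$, base change along $\si^{a_i}$
gives $\tilde H_I$ again, and sends a point $g$ to $\si^{a_i}g$. Thus
$\tilde S=\tilde H_0(k)$ is the product displayed in the statement.

The group $\rho(\tilde S)$ lies in $\overline G$ and has no proper subgroup of
finite index. By Lemma \ref{fin}, it lies in $G$. So
$\rho(\tilde S)\leq G\leq\rho(\tilde N)$, where $\tilde N$ is the preimage of
$H_0(k)$ in $\tilde H(\calu)$. Now $\tilde N$ is the direct product, over the
blocks $I$, of the diagonal copy of $\tilde N_{d_I}$ and of the centres of all
but one of the $\tilde H_i$, $i\in I$. By Lemma \ref{datum}(3),
$\tilde N/\tilde S$ is abelian of order dividing $|Z(\tilde H)|$. Hence
$G^0=\rho(\tilde S)$ has the required properties.

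It remains to see when a group of the displayed form is Zariski dense. By
Goursat's lemma, this fails exactly when its image in some $H_i^\ad\times H_j^\ad$,
with $i\neq j$ in the same block $I$, lies in the graph of an algebraic
isomorphism. This happens if $a_i\equiv a_j\pmod{n_I}$. Conversely, if it
happens, then $\si^{a_i}$ and $\si^{a_j}$ agree on $t(\tilde S_{d_I})$. Then
$a_i\equiv a_j\pmod{n_I}$ by Lemmas \ref{datum}(4) and \ref{rings}(2).
\end{proof}

For a simple group $H$ split over $\rat$, put $S_d=\rho(\tilde S_d)$ and
$N_d=\rho(\tilde N_d)$.

\begin{thm}\label{simple}
Let $H$ be a simple algebraic group, defined and split over $\rat$.
\begin{enumerate}
\item $N_d$ is the normaliser of $S_d$ in $H(\calu)$. The quotient $N_d/S_d$ is
trivial if $n=0$, and is isomorphic to $Z/(F-1)\ker\rho$ if $n\geq1$.
\item Every group $G$ with $S_d\leq G\leq N_d$ is definable and Zariski dense,
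and $S_d$ is its smallest subgroup of finite index.
\item Every Zariski dense definable subgroup of $H(\calu)$ is conjugate under
$H(\calu)$ to exactly one such $G$, for exactly one datum $d$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $N_d/S_d\simeq\tilde N_d/(\tilde S_d\ker\rho)$. So Lemma \ref{datum}
gives the description of this quotient, and also (2).

Let $G$ be definable and Zariski dense. The proof of Theorem \ref{semi} gives a
datum $d=(L,n,\tau)$ and an automorphism $\varphi$ of $\tilde H$ with
$\rho\varphi(\tilde S_d)\leq G\leq\rho\varphi(\tilde N_d)$. Write $\varphi$ as an
element $\beta\in D$ followed by an inner automorphism. As $\beta$ sends
$\tilde S_d$ and $\tilde N_d$ to the groups of the datum
$(L,n,\beta\tau\beta\inv)$, this proves existence in (3).

Suppose now that $hS_dh\inv=S_{d'}$, with $h\in H(\calu)$ and $d'=(L',n',\tau')$.
By Lemma \ref{datum}(4), $k(L,n)=k(L',n')$, so $L=L'$ and $n=n'$ by Lemma
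\ref{rings}(2). Let $u=\pi(h)$. Conjugation by $u$ sends the Zariski dense subset
$\pi(S_d)$ of $H^\ad(L)$ into $H^\ad(L)$. It is therefore defined over $L$, and
$u\in H^\ad(L)$. For $g\in\pi(S_d)$, computing $\si^n(ugu\inv)$ in two ways gives
$$\si^n(u)\,\tau(g)\,\si^n(u)\inv=\tau'(u)\,\tau'(g)\,\tau'(u)\inv.$$
By density this holds for all $g$. So $\tau$ and $\tau'$ differ by an inner
automorphism, whence $\tau=\tau'$ and $\si^n(u)=\tau(u)$. Thus $d=d'$ and
$h\in N_d$. This shows that $N_d$ is the normaliser of $S_d$.

Finally, if $h$ conjugates one of the groups in (2) to another, it conjugates
their smallest subgroups of finite index. So the data coincide and $h\in N_d$.
Since $N_d/S_d$ is abelian, the two groups are equal.
\end{proof}

\begin{remark}
Taking $H$ simply connected and $G=N_d$ with $n\geq1$ shows that the bound
$|Z(\tilde H)|$ is attained. For $H={\rm PGL}_2$ and $d=(\calu,1,1)$, the group
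$S_d={\rm PSL}_2(\fix(\si))$ has index $2$ in its closure $N_d$, and has no proper
subgroup of finite index. So the equation in the last clause of \cite{BCM},
Theorem 4.1, describes the closure of the group, to which the proof there
passes, and not always a subgroup of it.
\end{remark}

\section{Definable subgroups of finite index}

We now consider an arbitrary group definable in $\calu$.

\begin{defn}
A group $X$ {\em has a connected component} if it has a smallest subgroup of
finite index. It is {\em power-bounded} if, for each $n\geq1$, the subgroup $X^n$
generated by the $n$-th powers has finite index, and consists of products of a
bounded number of $n$-th powers.
\end{defn}

Both properties pass from a normal subgroup $Y$ and the quotient $X/Y$ to $X$.
For the first, note that it means that the finite indices of subgroups are
bounded. It therefore also passes to quotients, and is invariant under
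commensurability. For the second, $X^n$ has finite index because it contains
$Y^n$ and maps onto $(X/Y)^n$. Each element of $X^n$ is a bounded product of
$n$-th powers times an element of $X^n\cap Y$, and $X^n\cap Y$ is a finite union
of cosets of $Y^n$.

\begin{thm}\label{all}
Let $G$ be a group definable in $\calu$.
\begin{enumerate}
\item $G$ is power-bounded. Every subgroup of finite index of $G$ is definable.
\item There are a definable subgroup $G_1$ of finite index and a definable
homomorphism $f$ from $G_1$ to a semi-abelian variety, whose kernel has a
connected component. So $G$ has a connected component if and only if $f(G_1)$
has one.
\end{enumerate}
In particular, $G$ has a definable connected component if none of its subgroups
of finite index has an infinite definable abelian quotient.
\end{thm}

\begin{proof}
By Fact \ref{mt}(4) and the stability under extensions, we may assume that $G$
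is Zariski dense in a connected algebraic group $H$. The derived group $H'$ is
connected and linear, and its radical is unipotent. Let $H''$ be the preimage in
$H$ of the largest unipotent subgroup of $H/H'$. Then $H/H''$ is semi-abelian,
$H''$ is connected and linear, and the radical $U$ of $H''$ is unipotent. We
examine the three factors of the series $1\leq G\cap U\leq G\cap H''\leq G$.

The group $U$ has a normal series with vector groups as factors. By Lemma
\ref{fin}, $G\cap U$ has a normal series with divisible abelian factors. So it
has both properties.

The second factor is a definable subgroup of the semi-simple group $H''/U$. It
is Zariski dense, because $[G,G]$ is dense in $H'$ and $H'$ maps onto $H''/U$. By
Theorem \ref{semi}, it has a connected component, which is a quotient of a
product of groups $\tilde S_d$. Each $\tilde S_d$ is generated by unipotent
elements, and these are $n$-th powers in $\tilde S_d$. This remains true in a
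saturated elementary extension, so by compactness a bounded number of them
suffices. Hence the second factor has both properties.

The third factor $X$ is a definable subgroup of $H/H''$, and so has finite
$n$-torsion. Thus $X^n$ has the same SU-rank as $X$, and has finite index. So
$X$ is power-bounded.

This proves (2) and shows that $G$ is power-bounded. A subgroup of finite index
contains some $G^n$, and is a finite union of cosets of this definable group.
\end{proof}

The last assertion extends \cite{BCM}, Corollary 5.10, which also imposes a
condition on abelian subgroups. The next result shows exactly when a torus
quotient is an obstruction. Let $\chi\in\hat\zee^\times$ be such that
$\si(\zeta)=\zeta^\chi$ for all roots of unity $\zeta$, and consider the
condition
$$\hat\zee/P(\chi)\hat\zee\ \text{ is finite for every non-zero }P\in\zee[X].
\eqno{(*)}$$

\begin{thm}\label{linear}
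Let $H$ be a connected linear algebraic group over $\calu$. All Zariski dense
definable subgroups of $H(\calu)$ have a connected component if and only if $H$
has no non-trivial character or $(*)$ holds. Some completions of $\dcfa$ satisfy
$(*)$, and some do not.
\end{thm}

\begin{proof}
For $0\neq P\in\zee[X]$, let $A_P$ be the kernel of the endomorphism $P(\si)$ of
$\calc^\times$. This endomorphism is onto, by existential closedness. The snake
lemma, applied to the $n$-th power map, gives
$$A_P/A_P^n\simeq\mu_n/P(\si)\mu_n\simeq\hat\zee/(n,P(\chi)).$$
So $A_P$ has a connected component if and only if $\hat\zee/P(\chi)\hat\zee$ is
finite. If $P$ violates $(*)$, then $A_P$ is infinite. Its preimage under a
non-trivial character of $H$ is then Zariski dense, and has no connected
component.

For the converse, the proof of Theorem \ref{all} reduces us to definable
subgroups of the torus $H/H''$, which is trivial if $H$ has no non-trivial
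character. So assume $(*)$. By stability under extensions, it suffices to treat a
definable $A\leq\calu^\times$. The map $x\mapsto(\delta_ix/x)_i$ sends $A$ onto a
divisible group, so we may assume $A\leq\calc^\times$. By Lemma \ref{fin}, we may
assume that $A$ is closed. Algebraic subgroups of tori are defined by
characters, so $A$ is the common kernel of the $Q(\si)$, for $Q$ in an ideal
$\mathfrak a$ of $\zee[X^{\pm1}]$. If $\mathfrak a=0$, then $A=\calc^\times$ is
divisible. Otherwise Gauss's lemma gives a primitive $P\in\zee[X]$ and $c\geq1$
with $(cP)\subseteq\mathfrak a\subseteq(P)$. Then $A_P\leq A\leq A_{cP}$ and
$[A_{cP}:A_P]\leq c$, so $A$ has a connected component.

Every automorphism of $\rat^{alg}$ extends to a model of $\dcfa$, so every $\chi$
occurs. The value $\chi=1$ violates $(*)$. To satisfy it, enumerate the non-zero
polynomials as $P_1,P_2,\dots$ For each prime $\ell$, let $j\leq\ell$ be maximal
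such that $P_1\cdots P_j$ does not vanish at some point of
${\mathbb F}_\ell^\times$. Lift this point to a transcendental
$\chi_\ell\in\zee_\ell^\times$. Then $P_i(\chi_\ell)$ is non-zero for all $\ell$,
and is a unit for almost all $\ell$.
\end{proof}

We end with the simple groups and the fields. For differential fields without
automorphism, compare \cite{Su}.

\begin{cor}\label{fields}
\begin{enumerate}
\item An infinite non-abelian definable group with no proper non-trivial
definable normal subgroup is definably isomorphic to
$\tilde S_d/Z(\tilde S_d)$, for some $\tilde H$ and datum $d$. In particular it
is simple.
\item An infinite definable field is definably isomorphic to some $k(L,n)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Fact \ref{mt}(4), the group $G$ embeds definably as a Zariski dense
subgroup of a connected algebraic group. The latter is not solvable, as otherwise
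intersecting $G$ with its derived series would show that $G$ is abelian. So it
has an adjoint simple quotient $H$, and $G$ embeds in $H(\calu)$ with Zariski
dense image. By Theorem \ref{simple}, this image is conjugate to some $S_d$.

(2) Let $k'$ be the field. The proof of (1), applied to ${\rm PSL}_2(k')$, gives
a definable homomorphism $\alpha:\SL_2(k')\to H(\calu)$ with Zariski dense image,
where $H$ is adjoint and simple. By the theorem of Borel and Tits (\cite{BT},
Theorem A), $\alpha$ is induced by a field embedding $\psi:k'\to\calu$ followed
by an isogeny $\SL_2\to H$. The isogeny is injective on the upper unipotent
subgroup, so $\psi$ is definable. The field $\psi(k')$ is closed by Lemma
\ref{fin}, and Lemma \ref{rings}(1) applies.
\end{proof}

\end{document}
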